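\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ch}{\mathfrak{c}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}

\title[Hurwitz numbers of spherical orbifolds]{Piecewise polynomiality for Hurwitz numbers of spherical orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

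\begin{document}
\begin{abstract}
We count covers of the quotient of the sphere by a finite rotation group which ramify like the quotient map outside $n$ marked points. In every genus $g$, we prove that this count is an even quasi-polynomial in the marked ramification orders on each closed chamber of a resonance arrangement. Its degree is $6g-6+2n$, and its top-degree part is given by an ELSV-type formula. In particular, second order Fuchsian equations with tetrahedral, octahedral or icosahedral monodromy are counted by piecewise quasi-polynomials in their exponents, for any genus and any number of singular points.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Hurwitz numbers count branched covers of the sphere with prescribed ramification. Much of their geometry appears when the ramification orders are allowed to vary. With one special fibre, they are polynomial up to an explicit factor, because the ELSV formula \cite{ELSV} writes them as integrals over $\Mbar_{g,n}$. With two special fibres, they are piecewise polynomial. Goulden, Jackson and Vakil \cite{GJV} found this property and read it as evidence for an underlying intersection theory.

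Cavalieri, Johnson and Markwig \cite{CJM} explained piecewise polynomiality by counting integer flows on graphs. It also holds for monotone and strictly monotone double Hurwitz numbers \cite{GGN,HKL}, and Hahn and Lewa\'nski \cite{HL} extended the method of flows to that setting. In these works the target is a cylinder with the special fibres at its ends, and a cover is analysed by cutting the cylinder into slices. In this paper, we establish piecewise polynomiality and a link with intersection theory for problems with three special fibres, each of which contains an unbounded number of ramification points.

\subsection{Hurwitz numbers of spherical orbifolds}
Let $X$ be a compact orbifold curve. Consider genus $g$ covers of $X$ which are unramified in the orbifold sense outside $n$ marked points. If $X$ is flat or hyperbolic, the Riemann--Hurwitz formula bounds the orders at the marked points. In the flat case one varies the degree instead, and obtains quasimodular forms by the theorems of Eskin and Okounkov \cite{EO1,EO2} and Engel \cite{Eng}.

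We treat the spherical orbifolds $X=\mathbb{P}^1/\Gamma$, with $\Gamma\subset\mathrm{SO}(3)$ finite, where the marked orders are unbounded. The trivial group gives the ordinary Hurwitz numbers. Our main interest lies in the polyhedral groups. For instance, the icosahedral case includes the enumeration of trivalent maps of genus $g$ whose faces are pentagons, apart from $n$ faces of prescribed sizes.

By Klein's theorem (see \cite{BD,CWW}), these covers also parametrise second order Fuchsian equations with finite projective monodromy. For $(g,n)=(0,3)$ such equations form Schwarz's list. For $(g,n)=(1,1)$ they are Lam\'e equations, which were enumerated by Dahmen \cite{Dah}, by Chen, Kuo and Lin \cite{CKL}, and by Chou, Wang and Wu \cite{CWW}. Liu and Osserman \cite{LO} treated $(g,n)=(0,4)$ with trivial monodromy and distinct branch points. We know of no published structure theorem for the polyhedral counts with general $(g,n)$.

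\subsection{Results}
In Theorem \ref{thm:poly}, we prove that for all $\Gamma$, $g$ and $n$ the count is an even quasi-polynomial of degree at most $6g-6+2n$ on each closed chamber of the signed resonance arrangement. Theorem \ref{thm:deg} shows that on each residue class the count either vanishes identically or attains this degree, and gives a group-theoretic criterion deciding between the two. Corollary \ref{cor:ode} translates these results to differential equations. Theorem \ref{thm:elsv} expresses the top-degree part through $\psi$-integrals and characters of the binary group $\tG$. This formula does not cover the lower order terms, so it is weaker than a full ELSV formula of the kind sought in \cite{GJV}.

Our main tool is Theorem \ref{thm:corr}, which replaces flows by shifted lattice points in cells of metric ribbon graphs. It rests on the Voronoi graphs of spherical surfaces studied by Mondello and Panov \cite{MP} and by Eremenko, Mondello and Panov \cite{EMP}, and is akin to Thurston's description of projective structures by maximal discs. For $(g,n)=(1,1)$ it is close to the counting method of \cite{CWW}. The model for its use is Norbury's count of lattice points in $\mathcal{M}_{g,n}$ \cite{Nor}.

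\subsection{Structure of this paper}
Section \ref{sec:prelim} fixes the counting problem and states the results we quote. Section \ref{sec:res} states the theorems on polynomiality and degree, and Section \ref{sec:proof} proves them. Section \ref{sec:elsv} derives the formula for the leading term.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n\ge1$ and $2g-2+n>0$. We write $D=6g-6+2n$. In a \emph{weighted} count, each isomorphism class is counted with the inverse of the order of its automorphism group.

\subsection{Hurwitz numbers}
We identify the unit sphere $\Sp$ with $\mathbb{P}^1$. Let $\Gamma\subset\mathrm{SO}(3)$ be finite and let $\varpi\colon\Sp\to X=\Sp/\Gamma$ be the quotient map. For $x\in X$, let $k(x)$ be the order of the stabiliser of a point over $x$. Fix points $x_1,\dots,x_n\in X$, not necessarily distinct, and put
\[
k_i=k(x_i),\qquad \Xi_i=\varpi^{-1}(x_i),\qquad \Lambda=\tfrac1{k_1}\Z\times\dots\times\tfrac1{k_n}\Z .
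\]

\begin{definition}
Let $\theta\in\Lambda$ have positive entries. A \emph{cover of type $(g,\theta)$} is a connected compact Riemann surface $C$ of genus $g$, with distinct points $p_1,\dots,p_n$ and a non-constant holomorphic map $f\colon C\to X$, such that
\begin{enumerate}
\item $f(p_i)=x_i$, and $f$ has local degree $k_i\theta_i$ at $p_i$;
\item $f$ has local degree $k(f(p))$ at every other point $p$.
\end{enumerate}
The \emph{Hurwitz number} $h_g(\theta)$ is the weighted number of such covers.
\end{definition}

By the Riemann--Hurwitz formula,
\begin{equation}\label{eq:rh}
\deg f=\frac{|\Gamma|}{2}\Big(2-2g-n+\sum_i\theta_i\Big).
\end{equation}

\subsection{Arc systems and intersection numbers}
Let $S$ be a closed oriented surface of genus $g$ with marked points $p_1,\dots,p_n$, and let $S^\circ$ be their complement. An \emph{arc system} $\cA$ is a possibly empty set of essential, pairwise non-isotopic simple arcs with ends at marked points and with disjoint interiors in $S^\circ$. Cutting along $\cA$ divides $S$ into \emph{regions}. An arc system is a \emph{cell decomposition} if all regions are polygons without interior marked points, and a \emph{triangulation} if these polygons are triangles.

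Cell decompositions are dual to ribbon graphs with $n$ labelled faces and all valencies at least three. They have at most $6g-6+3n$ arcs, with equality exactly for triangulations.

Sums over arc systems are taken up to orientation-preserving homeomorphisms fixing each $p_i$, and are therefore finite. We write $\Aut(\cA)$ for the group of permutations of the oriented arcs of $\cA$ induced by such homeomorphisms. The notation $e=ij$ means that the arc $e$ joins $p_i$ and $p_j$.

\begin{theorem}[\cite{Kon}]\label{thm:kon}
Summing over the triangulations $T$ of $S$, we have
\[
\sum_T\frac1{|\Aut(T)|}\prod_{e=ij\in T}\frac1{u_i+u_j}=F_{g,n}(u),
\]
where
\[
F_{g,n}(u)=2^{2-2g-n}\sum_{d_1,\dots,d_n\ge0}\int_{\Mbar_{g,n}}\prod_{i=1}^n\frac{(2d_i-1)!!\,\psi_i^{d_i}}{u_i^{2d_i+1}}.
\]
\end{theorem}

We complete this definition by $F_{0,1}(u)=\frac23u^3$ and $F_{0,2}(u_1,u_2)=-\log(u_1+u_2)$.

\subsection{Voronoi graphs and partition functions}
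Suppose that $S$ carries a metric of curvature one with cone points $p_1,\dots,p_n$. Cone angle $2\pi$ is allowed. Let $r$ be the distance to the set of cone points. The \emph{Voronoi graph} is the set of points at which $r$ is realised by more than one geodesic.

\begin{theorem}[{\cite[Section 4]{MP}, \cite[Proposition 2.3]{EMP}}]\label{thm:vor}
We have $r<\pi$. The Voronoi graph is a finite graph with geodesic edges. The valency of each vertex is at least three, and equals the number of geodesics realising $r$ there. Each face is a polygon containing one cone point, and is star-shaped about it. The two triangles obtained by joining an edge to the cone points on its two sides are exchanged by an orientation-reversing isometry fixing the edge.
\end{theorem}

Let $A$ be an $n\times E$ matrix of rank $n$ whose columns are non-zero vectors in $\Z_{\ge0}^n$, and let $\cone(A)=A\R_{\ge0}^E$. Let $\ch\subset\cone(A)$ be an open convex cone which meets no hyperplane spanned by columns of $A$. Let $\Lambda_A$ be the intersection of the lattices generated by those sets of columns which are bases of $\R^n$.

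\begin{theorem}[{\cite{DM}, \cite[Theorem 0.2]{SV}}]\label{thm:part}
There is a function $q_{A,\ch}$ on $\Z^n$, polynomial of degree at most $E-n$ on each coset of $\Lambda_A$, such that
\[
q_{A,\ch}(b)=\#\{m\in\Z_{\ge0}^E : Am=b\}\qquad\text{for all integral } b\in\ch-A[0,1]^E .
\]
\end{theorem}

Let $\mathbf 1=(1,\dots,1)$. For $b\in\ch$, Ehrhart--Macdonald reciprocity gives
\begin{equation}\label{eq:recip}
q_{A,\ch}(-b)=(-1)^{E-n}q_{A,\ch}(b-A\mathbf 1).
\end{equation}
By polynomiality, this identity holds for all $b\in\Z^n$.

\section{Piecewise polynomiality and degree}\label{sec:res}
We first introduce the chambers, and then the monodromy data which govern the degree.

\begin{definition}
The \emph{signed resonance arrangement} consists of the walls
\[
W_{I,J}=\Big\{\theta\in\R^n : \sum_{i\in I}\theta_i=\sum_{j\in J}\theta_j\Big\},
\]
where $I,J\subset\{1,\dots,n\}$ are disjoint and not both empty. The components of its complement in $\R_{>0}^n$ are the \emph{chambers}. A \emph{class} is a coset of $2\Z^n$ in $\Lambda$.
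\end{definition}

\begin{definition}
A \emph{framed local system} $\cL$ is a principal $\Gamma$-bundle on $S^\circ$ together with, on a punctured neighbourhood of each $p_i$, a flat section of the associated bundle with fibre $\Xi_i$. An arc is \emph{degenerate} if parallel transport along it matches the framings at its two ends.
\end{definition}

After trivialising the bundle on the universal cover of $S^\circ$, the framings attach a point of $\Sp$ to each lift of a puncture. We call these points the \emph{values} of $\cL$.

View $\Sp$ as the set of unit imaginary quaternions, and let $\tG\subset\mathrm{SU}(2)$ be the preimage of $\Gamma$. For $\xi\in\Sp$ over $x$, the elements
\[
c(\xi,t)=-\exp(\pi t\xi),\qquad t\in\tfrac1{k(x)}\Z/2\Z ,
\]
form the stabiliser of $\xi$ in $\tG$. The conjugacy class of $c(\xi,t)$ depends only on $x$ and $t$. We say that $\cL$ \emph{lifts to} the class of $\theta$ if its bundle lifts to a $\tG$-bundle with monodromy $c(\xi_i,\theta_i)$ around each $p_i$, where $\xi_i$ is the framing.

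\subsection{Results}

\begin{theorem}\label{thm:poly}
For every chamber $\ch$, there is a function $Q_\ch$ on $\Lambda$ with the following properties.
\begin{enumerate}
\item On each class, $Q_\ch$ is a polynomial of degree at most $D=6g-6+2n$.
\item We have $h_g(\theta)=Q_\ch(\theta)$ for all $\theta\in\Lambda$ with positive entries in the closure of $\ch$.
\item We have $Q_\ch(-\theta)=Q_\ch(\theta)$ for all $\theta\in\Lambda$.
\end{enumerate}
\end{theorem}

For a class $\kappa$, the \emph{leading term} $L_\kappa$ is the function which equals, on each chamber $\ch$, the homogeneous part of degree $D$ of the polynomial $Q_\ch|_\kappa$.

\begin{theorem}\label{thm:deg}
Let $\kappa$ be a class.
\begin{enumerate}
\item If some framed local system lifting to $\kappa$ has at least three values, then $L_\kappa$ is positive on some chamber. Otherwise $h_g$ vanishes on $\kappa$.
\item Let $\Gamma$ be tetrahedral, octahedral or icosahedral, and let $g\ge2$. Choose $\theta\in\kappa$ and $\xi_i\in\Xi_i$. If $\prod_ic(\xi_i,\theta_i)$ lies in $[\tG,\tG]$, then $L_\kappa$ is positive on every chamber. Otherwise $h_g$ vanishes on $\kappa$.
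\end{enumerate}
\end{theorem}

The condition in (2) does not depend on the choices. It always holds in the icosahedral case, where $\tG$ is perfect.

By a \emph{Fuchsian equation of type $(g,\theta)$}, we mean a genus $g$ curve with $n$ marked points and a projective connection which is holomorphic elsewhere and has a regular singularity with exponent difference $\theta_i$ at the $i$-th point. Locally, this is an equation $w''+Vw=0$.

\begin{corollary}\label{cor:ode}
Let $\Gamma$ be tetrahedral, octahedral or icosahedral, and let $\theta$ range over the positive vectors of a coset of $2\Z^n$ contained in $(\mathbb{Q}\setminus\Z)^n$. The weighted number of Fuchsian equations of type $(g,\theta)$ with projective monodromy group $\Gamma$ is a polynomial of degree at most $D$ on each closed chamber.

For $g\ge2$, this number either vanishes identically or has degree exactly $D$ on every chamber. In the icosahedral case, the latter happens if and only if every $\theta_i$ has denominator $2$, $3$ or $5$.
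\end{corollary}

\section{Proofs of piecewise polynomiality and of the degree criterion}\label{sec:proof}
We encode covers by shifted lattice points in Subsection \ref{sec:setup}. We then prove Theorem \ref{thm:poly} in Subsection \ref{sec:poly}, and Theorem \ref{thm:deg} and Corollary \ref{cor:ode} in Subsection \ref{sec:deg}.

\subsection{Formal set-up}\label{sec:setup}
Let $T$ be a cell decomposition with $E(T)$ arcs. Let $A_T$ be the matrix with a column $\mathbf e_i+\mathbf e_j\in\Z^n$ for each arc $e=ij$. Given a framed local system, a trivialisation over a polygon of $T$ attaches a value in $\Sp$ to each of its corners.

\begin{definition}
A polygon $P$ is \emph{inscribed} if its corner values are distinct and equidistant from a point $o_P\in\Sp$, and if their counterclockwise order around $o_P$ is the counterclockwise order of the corners. The pair $(T,\cL)$ is \emph{compatible} if all polygons of $T$ are inscribed.
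\end{definition}

Three distinct points of $\Sp$ lie on a unique circle, and its two centres see them in opposite orders. Hence $o_P$ is unique, and a triangulation is compatible with $\cL$ if and only if it has no degenerate arc.

Let $(T,\cL)$ be compatible. Cross an arc $e$ from a polygon $P$ to a polygon $P'$, continuing the trivialisation. Let $a$ and $b$ be the values at the left and right ends of $e$. Both $o_P$ and $o_{P'}$ lie on the great circle $B$ of points equidistant from $a$ and $b$. Since $B$ separates $a$ from $-a$, the longitude around $a$ identifies $B$ with $\R/2\pi\Z$.

\begin{definition}
The \emph{phase} of $e$ is the number $\phi_e\in[0,1)$ such that $2\pi\phi_e$ is the counterclockwise angle at $a$ from $o_P$ to $o_{P'}$.
\end{definition}

Reflection in $B$ shows that the phase does not depend on the direction of crossing.

\begin{theorem}\label{thm:corr}
We have
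\[
h_g(\theta)=\sum_{(T,\cL)}\frac{\#\big\{\ell\in\phi+\Z^{E(T)} : \ell_e>0\text{ for all }e,\ A_T\ell=\theta\big\}}{|\Aut(T)|\,|\Aut(\cL)|},
\]
where $T$ runs over the cell decompositions of $S$, and $\cL$ over the isomorphism classes of framed local systems compatible with $T$.
\end{theorem}

\begin{proof}
Let $f$ be a cover of type $(g,\theta)$. Near an unmarked point, the lifts of $f$ along $\varpi$ are local isomorphisms, and $\Gamma$ permutes them simply transitively. They form a principal $\Gamma$-bundle, which is framed by their limits at the $p_i$. Call the result $\cL$. The lifts also pull back the round metric to a metric with cone angles $2\pi\theta_i$.

Let $T$ be dual to the Voronoi graph of this metric. At a vertex of the graph, the geodesics realising $r$ develop to distinct geodesics with a common origin and a common length less than $\pi$. Their endpoints are therefore distinct, and the dual polygon is inscribed, with this origin as its centre. By Theorem \ref{thm:vor}, the edge dual to $e$ subtends the same angle $2\pi\ell_e>0$ at the cone points on its two sides. It develops to a path in $B$ from $o_P$ to $o_{P'}$, so $\ell_e\in\phi_e+\Z$. Adding the angles at each cone point gives $A_T\ell=\theta$.

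Conversely, let $(T,\cL,\ell)$ be a triple counted on the right. For each arc $e$, let a point move along $B$, starting at $o_P$, until its longitude around $a$ has increased by $2\pi\ell_e$. It stops at $o_{P'}$. The segments joining it to $a$ sweep out an immersed sector. Glue this sector to its mirror image in $B$ along the traced path, which we call the \emph{spine}. The result is a quadrilateral with corners over $a,o_P,b,o_{P'}$.

Each corner of a polygon $P$, with value $\xi$, determines two sides of these quadrilaterals. Both map to the segment from $o_P$ to $\xi$, and we glue them accordingly. This produces a copy of $S$, in which the spines form the graph dual to $T$.

Let $\omega\in(0,2\pi)$ be the counterclockwise angle at $o_P$ from $b$ to $a$. The spine leaves $o_P$ with $a$ on its left, so it bisects this angle. Thus the quadrilateral has angle $\omega$ at $o_P$. As $P$ is inscribed, these angles add up to $2\pi$, and the glued metric is smooth at the vertices of the dual graph. Its cone angle at $p_i$ is $2\pi\theta_i$. The maps from the quadrilaterals to $\Sp$ agree up to elements of $\Gamma$. Composing them with $\varpi$ therefore gives a cover of type $(g,\theta)$.

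It remains to see that the spines form the Voronoi graph of this cover. The radial coordinates of the sectors glue to a continuous $1$-Lipschitz function, which vanishes at the cone points and is hence at most $r$. It is also the length of a radial path to a cone point, so it equals $r$. A path along which it decreases at unit speed is radial. Such a path is unique precisely when it starts off the spines, which proves the claim.

A Voronoi triangle is determined by $a$, $b$, $o_P$ and its angle at the cone point. The two constructions are thus mutually inverse. They are also compatible with isomorphisms, so the weighted counts agree.
\end{proof}

\subsection{Polynomials and walls}\label{sec:poly}
Regard a set of columns of $A_T$ as a graph on $\{1,\dots,n\}$. Its rank is $n$ minus the number of bipartite components. Hence every hyperplane spanned by columns is a wall $W_{I,J}$. If the rank is $n$, each vertex $i$ lies on a closed walk of odd length, and the alternating sum of the columns along this walk is $2\mathbf e_i$. Hence $2\Z^n\subset\Lambda_{A_T}$ whenever $A_T$ has rank $n$.

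The passage to closed chambers rests on the following cancellation.

\begin{lemma}\label{lem:sign}
Let $T_0$ be a cell decomposition, and let $\theta=A_{T_0}\ell$ with all $\ell_e>0$. Let $\ch$ be a chamber whose closure contains $\theta$. Then
\[
\sum_{T\,:\,\ch\subset\cone(A_T)}(-1)^{E(T)-n}=1,
\]
where $T$ runs over all ways of adding non-crossing diagonals to the polygons of $T_0$.
\end{lemma}

\begin{proof}
The sets $\Delta$ of non-crossing diagonals of an $m$-gon index the faces of an associahedron of dimension $m-3$. Therefore
\begin{equation}\label{eq:assoc}
\sum_\Delta(-1)^{|\Delta|}=(-1)^{m-3}.
\end{equation}
The right side is the sign of a triangulation. Without the condition on $\ch$, the sum in the lemma thus equals $(-1)^{6g-6+3n-n}=1$.

If the connected graph $T_0$ is not bipartite, then $\theta$ is interior to $\cone(A_{T_0})$. This cone then contains $\ch$, and the condition holds for every $T$.

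Suppose that $T_0$ is bipartite with parts $I$ and $J$. Then $\cone(A_{T_0})$ is a neighbourhood of $\theta$ in $W_{I,J}$. Name the parts so that $\sum_I\theta_i>\sum_J\theta_j$ on $\ch$, and call a diagonal \emph{special} if both its ends lie in $I$. Only special diagonals give columns on the side of the wall containing $\ch$. Hence $\ch\subset\cone(A_T)$ if and only if $T$ has a special diagonal.

We must show that the sum over those $T$ without special diagonals vanishes. It is a product over the polygons of $T_0$. By inclusion--exclusion and \eqref{eq:assoc}, the factor of an $m$-gon is
\[
\sum_{\Delta'}(-1)^{|\Delta'|}\sum_{\Delta\supset\Delta'}(-1)^{|\Delta|}=(-1)^{m-3}\sum_{\Delta'}(-1)^{|\Delta'|},
\]
where $\Delta'$ runs over the non-crossing sets of special diagonals. The corners alternate between $I$ and $J$, so $m\ge4$. The diagonal which cuts off one corner in $J$ is special and crosses no special diagonal. Adding or removing it is a sign-reversing involution on the sets $\Delta'$, so the factor is zero.
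\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Extend each $q_{A,\ch}$ by zero outside $\Z^n$, and define
\begin{equation}\label{eq:Q}
Q_\ch(\theta)=\sum_{\substack{(T,\cL)\text{ compatible}\\ \ch\subset\cone(A_T)}}\frac{(-1)^{E(T)-n}}{|\Aut(T)|\,|\Aut(\cL)|}\;q_{A_T,\ch}(\theta-A_T\phi).
\end{equation}
The sum is finite and $E(T)-n\le D$, so (1) follows from Theorem \ref{thm:part}.

To prove (2), let $\theta$ be positive and lie in the closure of $\ch$. For a term of \eqref{eq:Q}, choose $y\ge0$ with $A_Ty\in\ch$. For small $\epsilon>0$, we have
\[
\theta-A_T\phi=(\theta+\epsilon A_Ty)-A_T(\phi+\epsilon y)\in\ch-A_T[0,1]^{E(T)} .
\]
Thus $q_{A_T,\ch}(\theta-A_T\phi)$ counts the solutions $\ell\in\phi+\Z^{E(T)}$ of $A_T\ell=\theta$ with all $\ell_e\ge0$.

Consider such a solution, and an arc $e$ with $\ell_e=0$. Its phase is zero, so $o_P=o_{P'}$. The values of $P$ and $P'$ lie on one circle, on opposite sides of the chord $ab$. Hence the union of the two polygons along $e$ is again inscribed.

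By induction, every finite connected union of polygons glued along such arcs in the universal cover of $S^\circ$ is inscribed. Its values are distinct elements of the finite set $\bigcup_i\Xi_i$, so its size is bounded. Consequently the arcs with $\ell_e=0$ are dual to a forest. Deleting them leaves a triple $(T_0,\cL,\ell)$ counted in Theorem \ref{thm:corr}.

Conversely, adding non-crossing diagonals to such a $T_0$ gives a compatible pair. The diagonals have phase zero, and the other phases are unchanged. We may therefore group the solutions counted by \eqref{eq:Q} according to $(T_0,\cL,\ell)$. By Lemma \ref{lem:sign}, the signs in each group add up to one. This proves (2).

To prove (3), let $\theta\in\ch$. By \eqref{eq:recip},
\[
(-1)^{E(T)-n}q_{A_T,\ch}(-\theta-A_T\phi)=q_{A_T,\ch}\big(\theta-A_T(\mathbf 1-\phi)\big).
\]
The right side counts the solutions $\ell\in-\phi+\Z^{E(T)}$ of $A_T\ell=\theta$ with all $\ell_e>0$.

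Now replace every framing by its antipode. Seen from $o_P$, all corner directions rotate by $\pi$, so each polygon stays inscribed with the same centre. The angle at $-a$ from $o_P$ to $o_{P'}$ is minus the angle at $a$, so the phases change sign modulo $\Z$. The antipodal map descends to an antiholomorphic involution $\iota$ of $X$. Theorem \ref{thm:corr} then shows that $Q_\ch(-\theta)$ is the Hurwitz number of type $(g,\theta)$ for the points $\iota(x_1),\dots,\iota(x_n)$.

The bijection $(C,f)\mapsto(\overline C,\iota\circ f)$ identifies this number with $h_g(\theta)=Q_\ch(\theta)$. Each class meets $\ch$ in a Zariski dense set, so (3) holds on all of $\Lambda$.
\end{proof}

\subsection{The degree}\label{sec:deg}
We first determine which local systems contribute to a given class. The lifting used here is standard, see \cite[Appendix A]{EMP}.

\begin{lemma}\label{lem:spin}
Let $(T,\cL)$ be compatible and $\theta\in\Lambda$. Then $\cL$ lifts to the class of $\theta$ if and only if $\theta-A_T\phi$ is an integer vector with even coordinate sum.
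\end{lemma}

\begin{proof}
Choose a positive $\ell\in\phi+\Z^{E(T)}$ and put $\theta'=A_T\ell$. The construction in Theorem \ref{thm:corr} gives a spherical metric with angles $2\pi\theta_i'$ and local system $\cL$. Choose a unit vector field on $S^\circ$ with even index at every $p_i$, which is possible since $2-2g$ is even.

The unit tangent bundle of $\Sp$ is $\mathrm{SO}(3)$. Developing the vector field therefore gives a section of the $\mathrm{SO}(3)$-bundle induced by $\cL$, and hence a lift to $\mathrm{SU}(2)$. Along a small loop around $p_i$, the radial field develops to the path of rotations about $\xi_i$ through angles from $0$ to $2\pi\theta_i'$. This path lifts to one ending at $\exp(\pi\theta_i'\xi_i)$. Our field differs from the radial one by an odd number of turns, so the lifted monodromy is $c(\xi_i,\theta_i')$. Thus $\cL$ lifts to the class of $\theta'$.

Any other lift differs from this one by an element of $H^1(S^\circ,\{\pm1\})$. These elements change the local monodromies by exactly those sign patterns whose product is one. So $\cL$ lifts to the class of $\theta$ if and only if $\theta-\theta'$ is integral with even sum. Finally, $\theta'-A_T\phi$ is itself integral with even sum.
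\end{proof}

For a triangulation $T$, let $v_T(\theta)$ be the $D$-dimensional volume of $\{\ell\ge0 : A_T\ell=\theta\}$, normalised by the lattice $\ker A_T\cap\Z^{E(T)}$. Let $N_T(\kappa)$ be the weighted number of framed local systems which lift to $\kappa$ and for which no arc of $T$ is degenerate.

\begin{lemma}\label{lem:lead}
Summing over triangulations, we have
\[
L_\kappa(\theta)=\sum_T\frac{N_T(\kappa)\,v_T(\theta)}{|\Aut(T)|}.
\]
\end{lemma}

\begin{proof}
Only triangulations contribute to \eqref{eq:Q} in degree $D$. A triangulation is connected and not bipartite, so $A_T\Z^{E(T)}$ is the lattice of integer vectors with even sum. By Lemma \ref{lem:spin}, the equation $A_T\ell=\theta$ has a solution in $\phi+\Z^{E(T)}$ precisely when $\cL$ lifts to the class of $\theta$. In that case the solutions form a coset of $\ker A_T\cap\Z^{E(T)}$, and the number of non-negative ones has leading term $v_T(\theta)$.
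\end{proof}

The next lemma is a version of the existence of generic triangulations due to Allegretti and Bridgeland \cite{AB}. We include a proof.

\begin{lemma}\label{lem:ext}
Let $\cA$ be an arc system with a single region $R$ and no degenerate arc. Suppose that $\cL$ has at least three values on the universal cover of $R$ with its marked points removed. Then $\cA$ extends to a triangulation without degenerate arcs.
\end{lemma}

\begin{proof}
Choose a triangulation containing $\cA$ with as few degenerate arcs as possible, and lift it to this universal cover. The two corners opposite a degenerate arc have equal values. Indeed, if the arc can be flipped, this follows from minimality. If it cannot, it is the inner arc of a self-folded triangle, and all four corners have the same value.

It follows that if one triangle has a single value, so do its neighbours, and then all triangles. This is excluded. Hence each triangle has at most one degenerate side. Deleting the degenerate arcs leaves triangles with three values and quadrilaterals with two alternating values.

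Suppose that a quadrilateral occurs. Adjacent quadrilaterals have the same two values, so some quadrilateral is adjacent to a triangle inside $R$. Their union is a pentagon with one corner whose value differs from those of the other four. Triangulating the pentagon from this corner lowers the number of degenerate arcs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
The local system of a cover has at least three values, since it has an inscribed polygon. It lifts to the class of $\theta$ by Lemma \ref{lem:spin}. In particular, the product of its lifted local monodromies lies in $[\tG,\tG]$. This proves both vanishing statements.

If a local system lifting to $\kappa$ has at least three values, then Lemma \ref{lem:ext} with $\cA=\emptyset$ gives a triangulation with $N_T(\kappa)>0$. By Lemma \ref{lem:lead}, $L_\kappa$ is positive on every chamber in $\cone(A_T)$. This proves (1).

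For (2), relabel so that $\theta_1>\dots>\theta_n$ on the given chamber. Let $\cA$ consist of a path $p_1p_2\cdots p_n$ and a non-separating loop at $p_1$. Its columns form a basis of $\R^n$. A vector $\theta$ in the chamber has positive coordinates in this basis: they are $\theta_{i+1}-\theta_{i+2}+\cdots$ on the arc $p_ip_{i+1}$, and $\frac12(\theta_1-\theta_2+\cdots)$ on the loop. Hence $v_T$ is positive on the chamber for every triangulation $T\supset\cA$. It suffices to find a local system lifting to $\kappa$ which satisfies the hypotheses of Lemma \ref{lem:ext}.

Each $\Xi_i$ has at least four elements, so we can choose $\xi_i\in\Xi_i$ with $\xi_i\neq\xi_{i+1}$. On a disc around the path, take the $\tG$-bundle with the local monodromies prescribed by $\kappa$, and with framings $\xi_i$ in a trivialisation along one side of the path. The arcs of the path are then non-degenerate. By assumption, the boundary monodromy $c$ lies in $[\tG,\tG]$.

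Extending the bundle over the rest of $S$ amounts to solving $\prod_{j=1}^g[a_j,b_j]=c$. We use a base point near $p_1$, and let $a_1$ correspond to the loop of $\cA$. The group $\Gamma$ has a generating pair whose first element has order three. After conjugating the pair, this element does not fix $\xi_1$. Let $a_1,b_1$ be lifts of the pair.

The character tables of the three binary groups show that $\sum_\chi\chi(z)/\chi(1)>0$ for all $z\in[\tG,\tG]$. By the Frobenius formula, every such $z$ is a single commutator. We can therefore solve the equation by a choice of $a_2,b_2$, with $a_j=b_j=1$ for $j>2$. The loop is non-degenerate, and the three distinct values $\xi_1,a_1\xi_1,a_1^2\xi_1$ occur on the region of $\cA$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ode}]
Let $h_g^{\mathrm{full}}$ count only the covers whose $\Gamma$-bundle has monodromy group $\Gamma$. Every step in the proofs of Theorems \ref{thm:corr} and \ref{thm:poly} and of Lemma \ref{lem:lead} preserves the monodromy group. The local system constructed for Theorem \ref{thm:deg}(2) has full monodromy. Hence Theorems \ref{thm:poly} and \ref{thm:deg}(2) hold for $h_g^{\mathrm{full}}$.

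Given an equation, choose a ratio $w_1/w_2$ of independent solutions whose monodromy group is $\Gamma$ itself. Then $f=\varpi\circ(w_1/w_2)$ is a cover of type $(g,\theta)$. Since $\theta_i\notin\Z$, the point $f(p_i)$ is one of the three branch points of $\varpi$. Conversely, the Schwarzian derivative of the local lifts of a cover recovers the equation.

The choices of ratio form a torsor under the normaliser $N$ of $\Gamma$ in $\mathrm{PGL}_2(\mathbb{C})$, which is finite. Two choices give the same $f$ if and only if they differ by an element of $\Gamma$. The weighted number of equations is therefore $[N:\Gamma]^{-1}\sum h_g^{\mathrm{full}}(\theta)$, summed over the tuples $(x_1,\dots,x_n)$ of branch points with all $k_i\theta_i\in\Z$. All assertions follow.
\end{proof}

\section{An ELSV-type formula for the leading term}\label{sec:elsv}
We now express $L_\kappa$ as a sum over graphs with balanced weights, whose local multiplicities are intersection numbers and character sums. Fix a representative $\theta^0$ of $\kappa$.

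For points $y_1,\dots,y_m\in X$ and weights $t_j\in\frac1{k(y_j)}\Z/2\Z$, choose $\xi_j$ over $y_j$ and put
\[
Z_h(t_1,\dots,t_m)=\frac{|\tG|^{2h-2+m}}{\prod_j2k(y_j)}\sum_{\chi\in\mathrm{Irr}(\tG)}\chi(1)^{2-2h-m}\prod_{j=1}^m\chi\big(c(\xi_j,t_j)\big).
\]
By the Frobenius formula, this is the weighted number of $\tG$-bundles on a genus $h$ surface with $m$ punctures, with framings over the $y_j$ and local monodromies given by the $t_j$.

\begin{definition}
An arc system $\cA$ is \emph{admissible} if $x_i=x_j$ for each of its arcs $e=ij$. Each connected component $K$ of the union of its arcs then determines a point $x_K\in X$. Every boundary circle $\beta$ of a region runs along one such component, and we write $\beta\sim K$.

A \emph{weighting} $\eta$ assigns to each $\beta\sim K$ an element $\eta_\beta\in\frac1{k(x_K)}\Z/2\Z$, subject to the balancing condition
\[
\sum_{\beta\sim K}(\eta_\beta-1)\equiv\sum_{p_i\in K}(\theta_i^0-1)\pmod 2\qquad\text{for every }K .
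\]
\end{definition}

\begin{definition}
Let $R$ be a region of genus $h$, with $m$ boundary circles and interior marked points in total.
\begin{enumerate}
\item The number $Z_R(\eta)$ is $Z_h$ evaluated at the weights $\eta_\beta$ of the boundary circles and the weights $\theta_i^0$ of the interior marked points.
\item The function $\Phi_R(u)$ is obtained from $F_{h,m}$ as follows. In the variable of an interior marked point $p_i$, we substitute $u_i$. In the variable $v$ of a boundary circle with corners $p_{i_1},\dots,p_{i_s}$, we differentiate with respect to $v^2$, and then take the divided difference in $v^2$ at $u_{i_1}^2,\dots,u_{i_s}^2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:elsv}
For $u_1,\dots,u_n>0$, we have
\begin{align*}
\int_{\R_{>0}^n}e^{-u\cdot\theta}L_\kappa(\theta)\,d\theta
=4^{1-g}\sum_{\cA}\frac{1}{|\Aut(\cA)|}&\prod_{e=ij\in\cA}(-u_i-u_j)\prod_K\big(2k(x_K)\big)^{b_1(K)}\\
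&\times\sum_\eta\prod_RZ_R(\eta)\,\Phi_R(u),
\end{align*}
where $\cA$ runs over the admissible arc systems, $\eta$ over their weightings, and $b_1$ is the first Betti number. The empty arc system contributes the upper bound in
\begin{equation}\label{eq:bound}
0\le L_\kappa(\theta)\le2^{4-4g-n}\,Z_g(\theta^0)\int_{\Mbar_{g,n}}\exp\Big(\frac12\sum_i\theta_i^2\psi_i\Big).
\end{equation}
\end{theorem}

We need a version of Theorem \ref{thm:kon} with boundary. Formulae of this kind are known for the cubic matrix model, see for instance \cite{GSW}.

\begin{lemma}\label{lem:bdry}
Let $R$ be a region with non-empty boundary. Summing over its triangulations, up to homeomorphisms fixing the boundary and the marked points, we have
\[
\sum_T\ \prod_{e=ij\text{ interior}}\frac1{u_i+u_j}=\Phi_R(u)\prod_{e=ij\text{ side of }R}(-u_i-u_j).
\]
\end{lemma}

\begin{proof}
Let $U=\mathrm{diag}(u_1,\dots,u_N)$, and let $M$ be a Gaussian Hermitian matrix with density proportional to $\exp(-\tr UM^2)$. Then $\langle M_{ij}M_{ji}\rangle=1/(u_i+u_j)$. Consider the formal series
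\[
G(U,Y)=\log\big\langle\exp\tfrac13\tr(M+Y)^3\big\rangle .
\]
By Wick's theorem, it enumerates connected oriented gluings of triangles with indexed vertices. Glued sides have weight $1/(u_i+u_j)$, and free sides have weight $Y_{ij}$. There are finitely many terms of given degrees in $Y$ and in $u$. By Theorem \ref{thm:kon},
\[
G(U,0)=\sum_{2h-2+m>0}\frac1{m!}\sum_{i_1,\dots,i_m}F_{h,m}(u_{i_1},\dots,u_{i_m}),
\]
where $m\ge1$ here and below.

Let $U'=(U^2-UY-YU)^{1/2}$, expanded in $Y$, and put $M'=M+Y+U'-U$. Multiplying out gives
\[
\tr\big(\tfrac13(M+Y)^3-UM^2\big)=\tr\big(\tfrac13M'^3-U'M'^2+\tfrac23U'^3-\tfrac23U^3+2U^2Y-UY^2\big).
\]
We translate the integration variable and use unitary invariance. The Gaussian normalisation for $U'$ is proportional to $\prod_{i,j}(u_i'+u_j')^{-1/2}$, where the $u_i'$ are the eigenvalues of $U'$. Up to terms independent of $Y$, we obtain
\begin{equation}\label{eq:G}
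G(U,Y)=\tr(2U^2Y-UY^2)+\sum_{h\ge0,\,m\ge1}\frac1{m!}\sum_{i_1,\dots,i_m}F_{h,m}(u_{i_1}',\dots,u_{i_m}').
\end{equation}
Here $F_{0,1}$ accounts for $\frac23\tr U'^3$, and $F_{0,2}$ for the normalisation.

We have $U'^2=U^2+V$ with $V_{ij}=-(u_i+u_j)Y_{ij}$. In each variable of \eqref{eq:G}, apply the divided difference expansion
\[
\tr f(U^2+V)=\tr f(U^2)+\sum_{s\ge1}\frac1s\sum_{i_1,\dots,i_s}f'[u_{i_1}^2,\dots,u_{i_s}^2]\,V_{i_1i_2}\cdots V_{i_si_1}.
\]
Compare the coefficients of a product of cycles $Y_{i_1i_2}\cdots Y_{i_si_1}$ with all indices distinct. The identity holds for all $N$. Repeating each eigenvalue an arbitrary number of times therefore separates the terms according to the indices of their interior vertices. The degree in $u$ then separates the genera.

The first term of \eqref{eq:G} only affects unmarked monogons and bigons, which are never regions. This proves the lemma with an independent variable at each corner, and the general case follows by specialisation.
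\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elsv}]
For a triangulation $T$, the lattice $A_T\Z^{E(T)}$ has index two in $\Z^n$. Hence the Laplace transform of $v_T$ is $2\prod_{e=ij}(u_i+u_j)^{-1}$.

For an arc system $\cA$, let $n_\cA$ be the weighted number of framed $\tG$-bundles with local monodromies $c(\xi_i,\theta_i^0)$ for which all arcs of $\cA$ are degenerate. It vanishes unless $\cA$ is admissible. A framed local system lifting to $\kappa$, with a trivialisation at a base point, has $2^{2g}$ such lifts of its monodromy representation. Since $|\tG|=2|\Gamma|$, inclusion--exclusion gives
\[
N_T(\kappa)=2^{1-2g}\sum_{\cA\subset T}(-1)^{|\cA|}n_\cA,\qquad 0\le N_T(\kappa)\le2^{1-2g}n_\emptyset .
\]
As $n_\emptyset=Z_g(\theta^0)$, Lemma \ref{lem:lead} and the inverse Laplace transform of Theorem \ref{thm:kon} yield \eqref{eq:bound}.

Insert the expression for $N_T(\kappa)$ into Lemma \ref{lem:lead} and group the terms by $\cA$. A triangulation containing $\cA$ consists of a triangulation of each region, so we may apply Lemma \ref{lem:bdry}, or Theorem \ref{thm:kon} if $\cA$ is empty. An arc $e=ij$ of $\cA$ carries a sign, its own factor $(u_i+u_j)^{-1}$, and a factor $-u_i-u_j$ for each of its two sides. The Laplace transform of $L_\kappa$ is therefore
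\[
4^{1-g}\sum_\cA\frac{n_\cA}{|\Aut(\cA)|}\prod_{e=ij\in\cA}(-u_i-u_j)\prod_R\Phi_R(u).
\]

It remains to compute $n_\cA$. All arcs of a component $K$ are degenerate exactly when the framings extend to one flat section over a regular neighbourhood of $K$. This section reduces the structure group there to a cyclic group of order $2k$, where $k=k(x_K)$. The boundary monodromies $c(\xi,\eta_\beta)$ of such a bundle are constrained only by the balancing condition.

Suppose that the neighbourhood has genus $h$ and $s$ boundary circles. For given $\eta$, the weighted number of reduced bundles on it is $(2k)^{2h-1}$. Each boundary circle can be glued to the adjacent region in $2k$ ways respecting the framings. Since $2h-1+s=b_1(K)$, we obtain
\[
n_\cA=\prod_K\big(2k(x_K)\big)^{b_1(K)}\sum_\eta\prod_RZ_R(\eta),
\]
which completes the proof.
\end{proof}

We close by recovering two known counts for $(g,n)=(1,1)$. Here there is one triangulation, and $v_T(\theta)/|\Aut(T)|=\theta^2/48$.

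\begin{example}
Let $\Gamma$ be cyclic of order $N$, let $k_1=1$ and let $\theta$ be odd. The three arcs have monodromies $a$, $b$ and $a+b$ in $\Z/N\Z$, so $N_T(\kappa)=(N-1)(N-2)$. By Theorem \ref{thm:poly}, $h_1$ is an even polynomial of degree at most two on the odd integers. It vanishes at $\theta=1$ by \eqref{eq:rh}. Hence
\[
h_1(\theta)=\frac{(N-1)(N-2)(\theta^2-1)}{48},
\]
which is the weighted form of Dahmen's formula \cite{Dah}.
\end{example}

\begin{example}
Let $\Gamma$ be icosahedral, $k_1=5$ and $\theta=\mu/5$ with $\mu\equiv\pm4\pmod{10}$. We are counting trivalent maps on the torus with one $\mu$-gon and all other faces pentagons. The local monodromy $c$ has order ten, and the character table gives $Z_1(\theta)=20$.

No arc can be degenerate. Indeed, if $c=[a,b]$ and $a$ fixes the framing, then $bab^{-1}$ fixes it too and equals $a^{\pm1}$. This gives $c\in\{1,a^2\}$, so that $c^5=1$. Thus \eqref{eq:bound} is an equality on the right, and the leading term is $\mu^2/120$.

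There is no map for $\mu=4$. For $\mu=6$ there is one, with six automorphisms. By Theorem \ref{thm:poly}(3), the polynomial of the class $\mu\equiv4$ takes the values $0$ and $1/6$ at $4$ and $-6$. Therefore
\[
h_1(\mu/5)=\frac{\mu^2-16}{120}\qquad\text{for }\mu\equiv\pm4\pmod{10},
\]
in agreement with the classification in \cite{CWW}.
\end{example}

\begin{thebibliography}{99}
\bibitem{AB} D. Allegretti and T. Bridgeland, \emph{The monodromy of meromorphic projective structures}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem{BD} F. Baldassarri and B. Dwork, \emph{On second order linear differential equations with algebraic solutions}, Amer. J. Math. 101 (1979).
\bibitem{CJM} R. Cavalieri, P. Johnson and H. Markwig, \emph{Wall crossings for double Hurwitz numbers}, Adv. Math. 228 (2011).
\bibitem{CKL} Z. Chen, T.-J. Kuo and C.-S. Lin, \emph{Proof of a conjecture of Dahmen and Beukers on counting integral Lam\'e equations with finite monodromy}, arXiv:2105.04734.
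\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu, \emph{Characterization and enumeration on Lam\'e equations with finite monodromy}, arXiv:2402.16286.
\bibitem{Dah} S. Dahmen, \emph{Counting integral Lam\'e equations by means of dessins d'enfants}, arXiv:math/0311510.
\bibitem{DM} W. Dahmen and C. A. Micchelli, \emph{The number of solutions to linear Diophantine equations and multivariate splines}, Trans. Amer. Math. Soc. 308 (1988).
\bibitem{ELSV} T. Ekedahl, S. Lando, M. Shapiro and A. Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. 146 (2001).
\bibitem{Eng} P. Engel, \emph{Hurwitz theory of elliptic orbifolds, I and II}, arXiv:1706.06738 and arXiv:1809.07434.
\bibitem{EMP} A. Eremenko, G. Mondello and D. Panov, \emph{Moduli of spherical tori with one conical point}, arXiv:2008.02772.
\bibitem{EO1} A. Eskin and A. Okounkov, \emph{Asymptotics of numbers of branched coverings of a torus and volumes of moduli spaces of holomorphic differentials}, Invent. Math. 145 (2001).
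\bibitem{EO2} A. Eskin and A. Okounkov, \emph{Pillowcases and quasimodular forms}, in: Algebraic geometry and number theory, Progr. Math. 253 (2006).
\bibitem{GGN} I. P. Goulden, M. Guay-Paquet and J. Novak, \emph{Toda equations and piecewise polynomiality for mixed double Hurwitz numbers}, SIGMA 12 (2016).
\bibitem{GJV} I. P. Goulden, D. M. Jackson and R. Vakil, \emph{Towards the geometry of double Hurwitz numbers}, Adv. Math. 198 (2005).
\bibitem{GSW} H. Grosse, A. Sako and R. Wulkenhaar, \emph{Exact solution of matricial $\Phi^3_2$ quantum field theory}, Nuclear Phys. B 925 (2017).
\bibitem{HKL} M. A. Hahn, R. Kramer and D. Lewa\'nski, \emph{Wall-crossing formulae and strong piecewise polynomiality for mixed Grothendieck dessins d'enfant, monotone, and double simple Hurwitz numbers}, Adv. Math. 336 (2018).
\bibitem{HL} M. A. Hahn and D. Lewa\'nski, \emph{Wall-crossing and recursion formulae for tropical Jucys covers}, arXiv preprint (2019).
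\bibitem{Kon} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).
\bibitem{LO} F. Liu and B. Osserman, \emph{The irreducibility of certain pure-cycle Hurwitz spaces}, Amer. J. Math. 130 (2008).
\bibitem{MP} G. Mondello and D. Panov, \emph{Spherical surfaces with conical points: systole inequality and moduli spaces with many connected components}, arXiv:1807.04373.
\bibitem{Nor} P. Norbury, \emph{Counting lattice points in the moduli space of curves}, Math. Res. Lett. 17 (2010).
\bibitem{SV} A. Szenes and M. Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, arXiv:math/0202253.
\end{thebibliography}
\end{document}
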